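\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\A}{\mathbf A}
\newcommand{\Gm}{\mathbf G_m}
\newcommand{\Qb}{\overline{\Q}}
\newcommand{\Eb}{\overline{E}}
\newcommand{\OO}{\mathscr O}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fb}{\mathfrak b}
\newcommand{\ff}{\mathfrak f}
\newcommand{\NT}{\mathrm{NT}}
\newcommand{\one}{\mathbf 1}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Pic}{Pic}
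\DeclareMathOperator{\Spec}{Spec}

\title[$p$-adic heights and linear forms in logarithms]{On $p$-adic heights on CM abelian varieties, and linear forms in logarithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Burungale and Disegni proved that the cyclotomic $p$-adic height on a self-dual, $p$-ordinary CM abelian variety of root number $-1$ is generically non-zero in anticyclotomic towers. We give a proof which uses no $p$-adic $L$-functions and needs fewer hypotheses. On a $p$-ordinary CM abelian variety the height is a linear form in $p$-adic logarithms with algebraic coefficients, and we deduce that it is non-zero whenever the N\'eron--Tate height is. It then suffices to find one non-zero Heegner point, which we do by an elementary average of Hecke $L$-functions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

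Fix a prime $p$ and embeddings of $\Qb$ into $\C$ and $\Qb_p$. An abelian variety $B$ over a number field $H$, with potentially ordinary reduction above $p$, carries two height pairings
$$\langle\ ,\ \rangle_{\NT}\colon B(H)\times B^\vee(H)\to\R,\qquad \langle\ ,\ \rangle\colon B(H)\times B^\vee(H)\to\Q_p.$$
The first is the N\'eron--Tate pairing. The second is the canonical $p$-adic pairing \cite{MT,Co}, attached to the unit root splittings and to the cyclotomic logarithm (which is unique up to a scalar). We normalise both to be unchanged when $H$ grows, and extend them bilinearly to larger coefficients. Schneider \cite{Sc} conjectured that the second pairing is non-degenerate, but in general it is not even known to be non-zero when $B(H)$ is infinite.

For CM abelian varieties, Burungale and Disegni \cite{BD} proved its non-vanishing for almost all anticyclotomic twists. Our purpose is to give a simpler proof of their theorem, by comparing the two pairings directly.

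\subsection{Generic non-vanishing}\label{s:intro}
Let $E$ be a CM field, with complex conjugation $c$ and maximal real subfield $F$. Put $d=[F:\Q]$ and $G_E=\Gal(\Eb/E)$, and let $\eta$ be the quadratic character of $E/F$. Let $B/E$ be a simple abelian variety for which $K=\End^0(B)$ is a CM field of degree $2\dim B$. The field $K$ acts on $B^\vee$ by duality. Fix a finite extension $L\subset\Qb_p$ of a $p$-adic completion of $K$, and let $\tau\colon K\to\Qb$ be the resulting embedding. We enlarge $L$ whenever convenient; this affects none of the assertions below.

\subsubsection*{Assumptions}
Call a Hecke character $\mu$ of $E$ \emph{self-dual} if its infinity type is a CM type and $\mu|_{F_\A^\times}=\eta|\cdot|^{-1}$. Then $L(s,\mu)$ has a functional equation with centre $1$ and sign $\varepsilon(\mu)=\pm1$. Let $\lambda$ be the $\tau$-component of the Hecke character of $B$. We suppose that
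\begin{equation}\label{hyp}
\begin{gathered}
\text{$\lambda$ is self-dual, $\varepsilon(\lambda)=-1$, $p$ is odd, and}\\
\text{$B$ has potentially ordinary reduction at all primes above $p$.}
\end{gathered}
\end{equation}

\subsubsection*{Anticyclotomic pairings}
Let $\Gamma^-=\Gal(E_\infty^-/E)\cong\Z_p^d$ be the anticyclotomic Galois group. For a prime $\wp\mid p$ of $F$, let $\Gamma_\wp^-=\Gal(E_{\wp,\infty}^-/E)$ be its largest torsion-free quotient unramified outside $\wp$.\footnote{If $p\nmid 2D_Fh_E^-$, as in \cite{BD}, the words ``torsion-free'' can be omitted. Indeed the primes $\wp'\mid p$ split in $E$ (Lemma \ref{ord}), and class field theory then identifies $\Gamma^-$ with the product of its inertia groups $1+\wp'\OO_{F,\wp'}$.} For $\circ\in\{\emptyset,\wp\}$ put $\Lambda_\circ^-=\OO_L[[\Gamma_\circ^-]]\otimes L$.

If $\chi$ is a finite-order character of $G_E$, write $e_\chi=\int_{G_E}\chi(g)g\,dg$ for the projector onto the $\chi^{-1}$-eigenspace, and $B(\chi)$ for the $\tau$-eigenspace of $K$ in $e_\chi(B(\Eb)\otimes L)$. The height restricts to
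\begin{equation}\label{hchi}
B(\chi)\otimes_L B^\vee(\chi^{-1})\to L.
\end{equation}

A \emph{family} on $B$ over $E_{\circ,\infty}^-$ is a trace-compatible system $z=(z_H)$ of $\tau$-eigenvectors $z_H\in B(H)\otimes L$, where $H/E$ runs through the finite subextensions, whose denominators relative to $B(H)\otimes\OO_L$ are bounded. Its value at a character $\chi$ of $\Gal(H/E)$ is $z(\chi)=[H:E]\,e_\chi z_H\in B(\chi)$. The families form the $\Lambda_\circ^-$-module $B(\chi_{\mathrm{univ},\circ})$. The $\Lambda$-adic height pairing (\cite{PR}, \cite[\S11]{N1}; see \cite[\S1.1]{BD})
\begin{equation}\label{hbig}
\langle\ ,\ \rangle_\circ\colon B(\chi_{\mathrm{univ},\circ})\otimes B^\vee(\chi_{\mathrm{univ},\circ}^{-1})\to\Lambda_\circ^-
\end{equation}
pairs families on $B$ with families on $B^\vee$. It is characterised by
\begin{equation}\label{spec}
\chi(\langle z,z'\rangle_\circ)=\langle z(\chi),z'(\chi^{-1})\rangle\qquad\text{for all $\chi$ of finite order.}
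\end{equation}

\begin{thm}\label{MT}
Assume \eqref{hyp}, and let $\wp\mid p$ be a prime of $F$. Then the pairing \eqref{hbig} is non-zero for $\circ=\wp$ and for $\circ=\emptyset$. The finite-order characters $\chi$ of $\Gamma_\wp^-$ for which \eqref{hchi} vanishes are not Zariski dense in $\Spec\Lambda_\wp^-$.
\end{thm}

This is \cite[Theorem 1.1]{BD}, where it is also assumed that $E/F$ is ramified and that $p$ divides neither the discriminant $D_F$ nor the relative class number $h_E^-$.

\subsection{Comparison with the N\'eron--Tate height}
The main step involves neither towers nor root numbers, and holds for every $p$.

\begin{thm}\label{MT2}
Let $B$ be an abelian variety over a number field $H$, with potentially ordinary reduction above $p$, such that $\End^0(B)$ contains a CM field $K$ of degree $2\dim B$. For all $x\in B(H)\otimes\Qb$ and $y\in B^\vee(H)\otimes\Qb$,
$$\langle x,y\rangle_{\NT}\neq0\quad\Longrightarrow\quad\langle x,y\rangle\neq0.$$
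\end{thm}

In particular $\langle P,\phi P\rangle\neq0$ for every non-torsion point $P$ and every polarisation $\phi$.

\subsection{Context and strategy}
The proof in \cite{BD} identifies a $\Lambda$-adic height with the derivative of a Katz $p$-adic $L$-function. It rests on Disegni's $p$-adic Gross--Zagier formula \cite{Di}, a factorisation of $p$-adic $L$-functions, and the non-vanishing theorems for Katz functions and their derivatives in \cite{Hi,Hs,Bu,BuHi}, which depend on Chai's rigidity results for Shimura varieties modulo $p$. We use none of these. Accordingly we do not recover the formula for the Katz function, \cite[Theorem 1.2]{BD}.

Our outline is that of Rubin's earlier proof for elliptic curves over $\Q$ \cite{Ru}, which combines Bertrand's transcendence theorem \cite{Be} with results of Gross--Zagier and Rohrlich. The use of transcendence for $p$-adic heights is Bertrand's idea. What makes it work in any dimension is the following observation. A local height at $p$ is a linear form in logarithms on a semi-abelian variety, plus a correction which disappears if either point has logarithm zero. For eigenvectors of $K$ this happens at every place above $p$. The $p$-adic analytic subgroup theorem then gives Theorem \ref{MT2} (\S\S\ref{s:lin}--\ref{s:ht}). That theorem was recently applied to logarithms of points on abelian varieties by Burungale, Skinner and Wan \cite{BSW}.

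For Theorem \ref{MT} we then need a non-zero point at a \emph{single} character, lying in a family. We find the character by averaging $L$-functions as Rohrlich does \cite{Ro}. Since one character suffices, we may average over all those of a given conductor, and a spacing argument replaces his use of Roth's theorem (\S\ref{s:avg}). For related non-vanishing results by deeper methods, see \cite{AN,BHTY}. The point is a Heegner point for an auxiliary theta series, as in \cite{BDP,BD}. It is placed on $B$ in the way explained for $F=\Q$ in \cite[\S2]{BSW}.

Apart from standard material, including Faltings's isogeny theorem, we quote three results: the $p$-adic analytic subgroup theorem, the complex Gross--Zagier formula, and the finiteness of Mordell--Weil groups in analytic rank zero (Theorems \ref{AST}, \ref{GZ} and \ref{rk0}). None of them concerns $p$-adic heights or non-vanishing in a tower.

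\section{Proofs}

\subsection{CM theory}
We view an algebraic Hecke character $\mu$ of $E$ also as the character $G_E\to\Qb_p^\times$ sending the arithmetic Frobenius at almost every $\mathfrak q$ to $\mu(\mathfrak q)$. For an abelian variety $C$ put $V(C)=T_pC\otimes\Qb_p$; thus the $\tau$-part of $V(B)$ is $\lambda$. Put $\mu^*=\mu\circ c$, so that $L(s,\mu^*)=L(s,\mu)$. If $\mu$ is self-dual, then $\mu\mu^*$ is the cyclotomic character.

\begin{lm}\label{ord}
\begin{enumerate}
\item Let $B/H$ be as in Theorem \ref{MT2}, let $v\mid p$ be a place of good reduction, and let $w\mid p$ be a place of $K$. Then one of the $p$-divisible groups $B[w^\infty]$, $B^\vee[w^\infty]$ over $\OO_{H_v}$ (defined up to isogeny) is \'etale.
\item Under \eqref{hyp}, every prime of $F$ above $p$ splits in $E$, and for one of the two primes $\fp$ above it the local component $\lambda_\fp$ takes values in $p$-adic units.
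\end{enumerate}
\end{lm}

\begin{proof}
(1) The rational Tate module of $B[w^\infty]$ is a line over $K_w$, so the connected--\'etale sequence shows that $B[w^\infty]$ is \'etale or connected. In the second case it is multiplicative, as $B$ is ordinary, and its Cartier dual $B^\vee[w^\infty]$ is \'etale.

(2) By (1), at each $\fp\mid p$ one of the Galois characters $\lambda$ and $\lambda^{-1}(1)=\lambda^*$ is potentially unramified. They cannot both be, since their product is cyclotomic. So $\lambda$ is potentially unramified at exactly one of $\fp$ and $\fp^c$, which are therefore distinct. At that prime the Hecke character agrees with the Galois character, whose values are units.
\end{proof}

\subsection{Linear forms in logarithms}\label{s:lin}
Let $G$ be a commutative algebraic group over $\Qb$. Call $z\in G(\Qb)$ \emph{bounded} if it lies in a compact subgroup of $G(\Qb_p)$. Then $\log z\in\Lie G\otimes_{\Qb}\Qb_p$ is defined, and it vanishes only if $z$ is torsion. The $p$-adic form of W\"ustholz's analytic subgroup theorem is as follows.

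\begin{thm}[{\cite{Ma}, \cite[Theorem 2.2]{FP}}]\label{AST}
Let $W\subset\Lie G$ be a $\Qb$-subspace and $z\in G(\Qb)$ a bounded point with $0\neq\log z\in W\otimes\Qb_p$. Then $z$ lies in an algebraic subgroup $Z\subset G$, defined over $\Qb$, with $\Lie Z\subset W$.
\end{thm}

Now let $G$ be an extension of an abelian variety $A$ by $\Gm$. As a $\Gm$-torsor over $A$ it defines a line bundle $\mathscr L_G\in\Pic^0(A)$. The absolute canonical height of $\mathscr L_G$ gives a homomorphism $\hat h_G\colon G(\Qb)\to A(\Qb)\to\R$. A \emph{retraction} is a $\Qb$-linear form $r$ on $\Lie G$ which is the identity on $\Lie\Gm=\Qb$. Let
$$\mathscr R\subset\Qb_p\times\C$$
be the $\Qb$-span of the pairs $(r(\log z),\hat h_G(z))$, for all such $G$, all retractions $r$, and all bounded $z\in G(\Qb)$.

\begin{lm}\label{inj}
The projection $\mathscr R\to\Qb_p$ is injective.
\end{lm}

\begin{proof}
Suppose that $\sum_{k=1}^n c_kr_k(\log z_k)=0$, where $c_k\in\Qb$ and $G_k\to A_k$, $r_k$, $z_k$ are as above. We must show that
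\begin{equation}\label{goal}
\sum_k c_k\hat h_{G_k}(z_k)=0.
\end{equation}
The group $G=\prod G_k$ is an extension of $A=\prod A_k$ by $T=\Gm^n$. If $z=(z_k)$ is torsion, \eqref{goal} is clear. Otherwise Theorem \ref{AST} gives a subgroup $Z\ni z$ on whose Lie algebra $\sum c_kr_k$ vanishes. Replacing $z$ by a multiple, we may take $Z$ connected.

The restriction of $\sum c_kr_k$ to $\Lie T$ is the vector $(c_k)\in\Hom(T,\Gm)\otimes\Qb$. It kills $\Lie(Z\cap T)$, so it is a $\Qb$-linear combination of characters $m=(m_k)\in\Z^n$ of $T$ trivial on $Z\cap T$. It suffices to prove \eqref{goal} with such an $m$ in place of $(c_k)$.

Let $m_*G$ be the push-out of $G$ along $m$. The map $Z\to m_*G$ factors through the abelian subvariety $A'=Z/(Z\cap T)$ of $A$, and gives a section of $m_*G$ over $A'$. Hence the line bundle $\mathscr L_{m_*G}=\bigotimes_k\mathrm{pr}_k^*\mathscr L_{G_k}^{m_k}$ is trivial on $A'$. Its canonical height therefore vanishes at the image of $z$, that is, $\sum m_k\hat h_{G_k}(z_k)=0$.
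\end{proof}

The link between split extensions and N\'eron--Tate orthogonality used in the last step is classical; compare \cite{Be2}.

\subsection{The height as a linear form}\label{s:ht}
We recall the description of the height in \cite{MT}. Let $\mathscr P\to B\times B^\vee$ be the Poincar\'e $\Gm$-torsor. Its restriction $G_Q$ to $B\times\{Q\}$ is an extension of $B$ by $\Gm$, and its restriction $G'_P$ to $\{P\}\times B^\vee$ is an extension of $B^\vee$ by $\Gm$. If $z\in\mathscr P(H)$ lies above $(P,Q)$, then
\begin{equation}\label{defht}
\langle P,Q\rangle_{\NT}=\hat h_{G_Q}(z)=\hat h_{G'_P}(z),\qquad
\langle P,Q\rangle=\frac1{[H:\Q]}\sum_{v\nmid\infty}h_v(z).
\end{equation}
Here $h_v\colon\mathscr P(H_v)\to\Q_p$ restricts to a continuous homomorphism on each $G_Q(H_v)$ and on each $G'_P(H_v)$. For $v\mid p$, these homomorphisms equal $\Tr_{H_v/\Q_p}\circ\log$ on $\Gm(\OO_{H_v})$.

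\begin{prop}\label{linform}
In the situation of Theorem \ref{MT2}, $(\langle x,y\rangle,\langle x,y\rangle_{\NT})\in\mathscr R$.
\end{prop}

\begin{proof}
Both pairings satisfy $\langle ax,y\rangle=\langle x,a^\vee y\rangle$ for $a\in K$. So we may assume that $x$ and $y$ are eigenvectors for the same embedding $\tau\colon K\to\Qb$. Let $w\mid p$ be the place induced by $\tau$. Write $x=\sum a_iP_i$ and $y=\sum b_jQ_j$, with $a_i,b_j\in\Qb$, $P_i\in B(H)$ and $Q_j\in B^\vee(H)$.

Enlarge $H$ so that the CM variety $B$ has good reduction everywhere. Then $\mathscr P$ extends over $\OO_H$, with its two group laws. Its fibres above the $(P_i,Q_j)$ are classes in $\Pic\OO_H$, which become trivial after enlarging $H$ again. Choose $z_{ij}\in\mathscr P(\OO_H)$ above $(P_i,Q_j)$, and consider the local terms $\sum_{i,j}a_ib_jh_v(z_{ij})$.

If $v$ has residue characteristic $l\neq p$, then $h_v(z_{ij})=0$, because the compact group $G_{Q_j}(\OO_{H_v})$ has an open pro-$l$ subgroup.

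Let $v\mid p$, and suppose first that $B[w^\infty]$ is \'etale at $v$. Then the $w$-component of $\Lie B_{H_v}$ is zero. As $x$ is a $\tau$-eigenvector,
\begin{equation}\label{logzero}
\sum_i\log P_i\otimes a_i=0\qquad\text{in }\Lie B_{H_v}\otimes_{\Q_p}\Qb_p.
\end{equation}
On $G_{Q_j}(\OO_{H_v})$ we have $h_v=s_j\circ\log$ for some $\Q_p$-linear form $s_j$ on $\Lie G_{Q_j}\otimes_HH_v$. Choose any retraction $r_j$ of $G_{Q_j}$ defined over $H$. The form $s_j-\Tr_{H_v/\Q_p}\circ\, r_j$ vanishes on $\Lie\Gm\otimes H_v$, so it factors through $\Lie B_{H_v}$. By \eqref{logzero} it contributes nothing to the sum over $i$. Therefore
\begin{equation}\label{local}
\sum_{i,j}a_ib_jh_v(z_{ij})=\sum_{\rho}\sum_{i,j}a_ib_j\,r_j^\rho(\log z_{ij}^\rho),
\end{equation}
where $\rho$ runs through the embeddings $H\to\Qb$ inducing $v$, and $z_{ij}^\rho$ is viewed as a bounded point of $G_{Q_j}^\rho$.

If $B[w^\infty]$ is not \'etale at $v$, then $B^\vee[w^\infty]$ is, by Lemma \ref{ord}. Exchanging the roles of $x$ and $y$, we obtain \eqref{local} with retractions and logarithms of the groups $G'_{P_i}$ instead.

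Summing over $v$ expresses $\langle x,y\rangle$ as an average, over all $\rho\colon H\to\Qb$, of sums of the form $\sum a_ib_j\,r(\log z_{ij}^\rho)$. Whichever of the two groups is used, the real height of $z_{ij}^\rho$ is $\langle P_i,Q_j\rangle_{\NT}$, by \eqref{defht} and the Galois invariance of absolute heights. So the corresponding average of real heights is $\langle x,y\rangle_{\NT}$.
\end{proof}

\subsection{An auxiliary character}
From now on we are in the setting of Theorem \ref{MT}. Note that the Artin map to $\Gamma^-$ kills $F_\A^\times$ and the local units away from $p$.

\begin{lm}\label{sign}
Twisting a self-dual character by a finite-order character of $\Gamma^-$ preserves its sign. There is a Hecke character $\nu$ of odd order, trivial on $F_\A^\times$, with $\varepsilon(\lambda\nu)=+1$.
\end{lm}

\begin{proof}
Compute local root numbers \cite[\S3]{Ta} using a non-trivial character $\mathbf e$ of $E_\A/(E+F_\A)$. At a split place of $F$, the two components of a unitarised self-dual character are mutually inverse, as are those of $\mathbf e$. So the two local root numbers have product $1$, and the sign depends only on the components at non-split places. At such a place, an unramified character of odd order trivial on $F_v^\times$ is trivial. Since the primes above $p$ split, the first assertion follows.

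Let $l$ be a prime not dividing the number $w_E$ of roots of unity in $E$. Choose a prime $v$ of $F$ whose Frobenius in $E(\zeta_l)/F$ is a complex conjugation, and at which $\lambda$ and $\mathbf e$ are unramified. Then $v$ is inert in $E$ and $l\mid q+1$, where $q=Nv$. The group $\mathbf F_{q^2}^\times/\mathbf F_q^\times$ maps to the ring class group of conductor $v$ (taken modulo $F_\A^\times$). Its kernel has order dividing $w_E$, as one sees by applying $a\mapsto a/a^c$. Hence there is a ring class character $\nu$ of $l$-power order and conductor exactly $v$.

Twisting by $\nu$ can change only the local root number at $v$. For $\lambda$ this is $1$. For $\lambda\nu$ it is
$$\eta_v(\varpi)\,q^{-1}\sum_{a\in\mathbf F_{q^2}^\times}\nu_v^{-1}(a)\,\mathbf e_v(a/\varpi),$$
where $\varpi$ is a uniformiser of $F_v$. Group the terms by $\mathbf F_q$-lines, as in \cite{FQ}. The line $\mathbf F_q$ contributes $q-1$, and each other line $\mathbf F_qa$ contributes $-\nu_v^{-1}(a)$. The sum is thus $q$, and the root number is $\eta_v(\varpi)=-1$.
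\end{proof}

\subsection{Non-vanishing of complex $L$-functions}\label{s:avg}
Write $\wp\OO_E=\fp\fp^c$. By class field theory, the map $j\colon\OO_{E,\fp}^\times\to\Gamma_\wp^-$ has finite kernel and open image, and a principal ideal $(a)$ prime to $\wp$ has Artin symbol $j(a^c/a)$. Put
$$I_n=j(1+\fp^n\OO_{E,\fp}),\qquad q_n=N\wp^n.$$
Let $S_n$ be the set of integral ideals $\fb\neq\OO_E$, prime to $\wp\fb^c$, whose Artin symbol lies in $I_{n-1}$. Implied constants below do not depend on $n$.

\begin{lm}\label{count}
The least norm $m_n$ of an ideal in $S_n$ tends to infinity with $n$. Moreover $\#\{\fb\in S_n:N\fb\le Y\}\ll1+Y/q_n$.
\end{lm}

\begin{proof}
The sets $S_n$ decrease, so for the first claim we show that no $\fb$ lies in all of them. Such an ideal would have trivial Artin symbol. Writing $\fb^h=(a)$ with $h\geq1$, we find that $a^c/a\in\ker j$ is a root of unity. Then $\fb=\fb^c$, which is impossible.

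For the second claim we may restrict to the ideals in the class of a fixed $\fb_0\in S_n$. Write $\fb=a\fb_0$ and $\beta_\fb=a^c/a$. Then $\beta_\fb\in(\ker j)(1+\fp^{n-1}\OO_{E,\fp})$. As $\ker j$ is finite, we may further restrict to ideals for which $\beta_\fb$ has a given residue modulo $\fp^{n-1}$.

Let $\fb\neq\fb'$ be two such ideals of norm at most $Y$. The quotient $\beta=\beta_\fb/\beta_{\fb'}$ generates $\fb^c\fb'/\fb\fb'^c$. This is not the unit ideal, since each of $\fb,\fb'$ is prime to its conjugate. Also $\beta\equiv1$ modulo $\fp^{n-1}$, and hence modulo $\wp^{n-1}$, because $\beta^c=\beta^{-1}$. Therefore
$$0\neq\beta-1\in\wp^{n-1}(\fb\fb'^c)^{-1},\qquad\text{so}\qquad N_{E/\Q}(\beta-1)\gg(q_n/Y)^2.$$
The $d$ complex places of $E$ thus send the $\beta_\fb$ to points of $(S^1)^d$ at mutual distance $\gg(q_n/Y)^{1/d}$. There are $\ll1+Y/q_n$ such points.
\end{proof}

\begin{prop}\label{avg}
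Let $\mu$ be self-dual of sign $(-1)^k$, where $k\in\{0,1\}$. Then $L(s,\mu\chi)$ has order exactly $k$ at $s=1$ for some finite-order character $\chi$ of $\Gamma_\wp^-$.
\end{prop}

\begin{proof}
For large $n$, let $\Xi_n$ be the non-empty set of characters of $\Gamma_\wp^-/I_n$ which are non-trivial on $I_{n-1}$. For $\chi\in\Xi_n$, the conductor of $\mu\chi$ is $\wp^n$ times a fixed ideal. By Lemma \ref{sign}, there is a constant $C>0$ such that the entire function
$$\Phi(s)=(Cq_n)^s\,\Gamma(1+s)^dL(1+s,\mu\chi)$$
satisfies $\Phi(-s)=(-1)^k\Phi(s)$. Shifting the contour gives
$$L^{(k)}(1,\mu\chi)=\frac2{2\pi i}\int_{(2)}\Phi(s)\frac{ds}{s^{k+1}}.$$

Let $\ff$ be $\wp$ times the conductor of $\mu$. By self-duality, $\ff$ is stable under $c$ and divisible by all primes ramified in $E/F$. So an integral ideal prime to $\ff$ is uniquely a product $\mathfrak m\fb$, with $\mathfrak m\subset\OO_F$ and $\fb$ prime to $\fb^c$. Since $\mu\chi(\mathfrak m\OO_E)=\eta(\mathfrak m)N\mathfrak m$, summing first over $\mathfrak m$ yields
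\begin{equation}\label{afe}
L^{(k)}(1,\mu\chi)=2\sum_{(\fb,\ff\fb^c)=1}\frac{\mu\chi(\fb)}{N\fb}\,W\Big(\frac{N\fb}{q_n}\Big),
\end{equation}
where, with $L^\ff$ denoting the $L$-function without its Euler factors at $\ff$,
$$W(t)=\frac1{2\pi i}\int_{(2)}C^s\,\Gamma(1+s)^dL^{\ff}(1+2s,\eta)\,t^{-s}\frac{ds}{s^{k+1}}.$$
Clearly $W(t)\ll t^{-2}$. Moving the contour to $\mathrm{Re}\,s=-1/4$ shows that $W(t)\sim L^\ff(1,\eta)(\log1/t)^k$ as $t\to0$.

Now average \eqref{afe} over $\Xi_n$. The term $\fb=\OO_E$ is asymptotic to $2L^\ff(1,\eta)(\log q_n)^k$, and $L^\ff(1,\eta)\neq0$. The set $\Xi_n$ is stable under multiplication by the characters of $\Gamma_\wp^-/I_{n-1}$, so any other term has average zero unless $\fb\in S_n$. Divide $S_n$ into ranges $Y/2<N\fb\le Y$, with $Y$ a power of $2$. Since $|\mu(\fb)|=N\fb^{1/2}$, Lemma \ref{count} bounds the total contribution of $S_n$ by a constant times
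$$(\log q_n)^k\sum_{Y\ge m_n}Y^{-1/2}\Big(1+\frac Y{q_n}\Big)\min\Big(1,\frac{q_n^2}{Y^2}\Big)\ll m_n^{-1/2}(\log q_n)^k.$$
As $m_n\to\infty$, the average is non-zero for large $n$.
\end{proof}

By Lemma \ref{sign} and Proposition \ref{avg}, we can fix finite-order characters $\chi_1,\chi_2$ of $\Gamma_\wp^-$ such that the $L$-functions of
$$\lambda_1=\lambda\chi_1\qquad\text{and}\qquad\lambda_2=\lambda\nu\chi_2$$
have orders $1$ and $0$ at $s=1$. The character $\lambda_1/\lambda_2$ has odd order, so some power $\xi$ of it satisfies $\xi^2=\lambda_1/\lambda_2$. Then $\xi$ is trivial on $F_\A^\times$, the character $\psi=\lambda_1\xi^{-1}$ is self-dual, and
\begin{equation}\label{factor}
\psi\xi=\lambda_1,\qquad\psi^*\xi=\lambda_2^*.
\end{equation}

\subsection{A Heegner point on $B$}
A self-dual character $\mu$ has a theta lift $\theta(\mu)$, which is a cuspidal representation of $\mathrm{GL}_2(F_\A)$ of parallel weight $2$ and trivial central character. Let $A_\mu/F$ be the associated abelian variety. It comes with a totally real field $M=\End^0(A_\mu)$ and an embedding $\iota\colon M\to\Qb$, and $G_E$ acts on the $\iota$-part $V(A_\mu)_\iota$ by $\mu\oplus\mu^*$. We state the next two theorems in the cases that we need.

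\begin{thm}[{Yuan--Zhang--Zhang \cite[Theorems 1.2, 1.3 and \S3.2]{YZZ}}]\label{GZ}
Let $\psi$ be self-dual, and let $\xi$ be a finite-order Hecke character of $E$ trivial on $F_\A^\times$. Suppose that $L(s,\theta(\psi)_E\otimes\xi)$ has a simple zero at its centre. Then there are a quaternion algebra $\mathbf B\supset E_{\A^\infty}$ over $F_{\A^\infty}$, a tower of Shimura curves $X=\varprojlim X_U$ over $F$ with a right action of $\mathbf B^\times$, and a CM point $P\in X(E^{\rm ab})$, with the following properties.
\begin{enumerate}
\item For $t\in E_{\A^\infty}^\times$, the point $Pt$ is the conjugate of $P$ by the (suitably normalised) Artin symbol of $t$.
\item The $\mathbf B^\times$-module $\pi=\varinjlim\Hom^0(\mathrm{Jac}\,X_U,A_\psi)\otimes_{M,\iota}\Qb$ is the finite part of the Jacquet--Langlands transfer of $\theta(\psi)$.
\item View the elements of $\pi$, via the Hodge class, as $\Qb$-linear combinations of $F$-morphisms $X_U\to A_\psi$. Then $e_\xi f(P)\neq0$ for some $f\in\pi$.
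\end{enumerate}
\end{thm}

\begin{thm}[{Nekov\'a\v r \cite[Theorem B$'$]{N2}; cf.\ \cite[Corollary 1.2]{BHTY}}]\label{rk0}
If $\mu$ is self-dual and $L(1,\mu)\neq0$, then $A_\mu(F)$ is finite.
\end{thm}

In that case $A_\mu(E)$ is finite too, since $\theta(\mu)\otimes\eta\cong\theta(\mu)$ makes $A_\mu$ isogenous to its twist by $\eta$.

For our $\psi$ and $\xi$, equation \eqref{factor} gives $L(s-\frac12,\theta(\psi)_E\otimes\xi)=L(s,\lambda_1)L(s,\lambda_2)$. So Theorem \ref{GZ} applies. We keep its notation and put $A=A_\psi$.

\begin{lm}\label{transfer}
There is $u\in\Hom_{\Eb}(A,B)\otimes\Qb$, with image in the $\tau$-eigenspace of $K$, such that $gug^{-1}=(\xi/\chi_1)(g)\,u$ for $g\in G_E$, and such that $u$ is injective on $e_\xi(A(\Eb)\otimes\Qb)_\iota$.
\end{lm}

\begin{proof}
By \eqref{factor} we have $V(A)_\iota\otimes\xi=\lambda_1\oplus\lambda_2^*$. The first summand is isomorphic to $V(B)_\tau\otimes\chi_1$, and the second to a summand of $V(A_{\lambda_2})$. The resulting projections and inclusions between the untwisted Tate modules commute with an open subgroup of $G_E$. By Faltings's theorem \cite{Fa}, they come from $\Qb_p$-linear combinations of $\Eb$-homomorphisms
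$$u\colon A\to B,\quad u'\colon B\to A,\qquad u_2\colon A\to A_{\lambda_2},\quad u_2'\colon A_{\lambda_2}\to A.$$
By construction $u'u+u_2'u_2$ is the projector onto the $\iota$-part, and
$$gug^{-1}=(\xi/\chi_1)(g)\,u,\qquad gu_2g^{-1}=\xi(g)\,u_2.$$
The line spanned by $u$ is a simultaneous eigenspace of $K$, $M$ and $G_E$, so it is defined over $\Qb$. After rescaling $u$ and $u'$, we may assume that $u$ has algebraic coefficients.

If $a\in e_\xi(A(\Eb)\otimes\Qb)_\iota$, then $u_2a$ is fixed by $G_E$. By Theorem \ref{rk0} it is zero. Hence $a=u'ua$.
\end{proof}

\subsection{Families of Heegner points}
The next lemma is a form of the usual construction of norm-compatible Heegner points at ordinary primes; see \cite{PR,Di}.

\begin{lm}\label{family}
Let $C$ be $B$ or $B^\vee$, let $\chi$ be a finite-order character of $\Gamma^-$, and let $\xi'=\xi^{\pm1}$. Let $u\in\Hom_{\Eb}(A,C)\otimes\Qb$ have image in the $\tau$-eigenspace and satisfy $gug^{-1}=(\xi'/\chi)(g)\,u$. Then for every $f\in\pi$ there is a family $z$ on $C$ over $E_\infty^-$ with $z(\chi)=u\,e_{\xi'}f(P)$.
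\end{lm}

\begin{proof}
\emph{Choice of vectors.} Let $v\mid p$ be a prime of $F$. It splits in $E$, so we can identify $\mathbf B_v$ with $M_2(F_v)$ and $E_v$ with the diagonal. By Lemma \ref{ord}, one of the two components of $\psi$ above $v$ is a character $\alpha_v$ of $F_v^\times$ with values in $p$-adic units. It has infinite order, since $\alpha_v|\cdot|^{1/2}$ is unitary. The local component $\pi_v$ is the irreducible principal series of smooth functions with $\varphi(\smat ab0{a'}g)=\alpha_v(a'/a)\varphi(g)$.

Restriction to the matrices $\smat011{-x}$ identifies $\{\varphi:\varphi(1)=0\}$ with $C_c^\infty(F_v)$, where the action is
\begin{equation}\label{action}
\big(\smat ab01\varphi\big)(x)=\alpha_v(a)\,\varphi\big((x-b)/a\big).
\end{equation}
The torus $\smat *001$ acts on the two-dimensional space $\pi_v/C_c^\infty(F_v^\times)$ by $\alpha_v$ and $\alpha_v^{-1}$. So the coinvariants of $\pi_v$ for a finite-order character of this torus are a quotient of those of $C_c^\infty(F_v^\times)$. The latter form a line, spanned by the characteristic function of any small enough open subgroup.

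Put $\OO=\OO_F\otimes\Z_p$, $\alpha=\prod_{v\mid p}\alpha_v$, and $T_n=\smat{1+p^n\OO}001\subset E_p^\times$. Fix $m\ge1$ such that $\alpha$, $\xi'$ and $\chi$ are trivial on $T_m$. For $f^p$ in the prime-to-$p$ part of $\pi$, set
$$f_n=f^p\otimes\one_{1+p^n\OO}\qquad(n\geq0).$$
The map $f\mapsto e_{\xi'}f(P)$ transforms under $E_p^\times$ by a finite-order character. By the previous paragraph, we can choose $f^p$ with $e_{\xi'}f_m(P)=e_{\xi'}f(P)$. By \eqref{action}, for $n\ge m$ we have
\begin{equation}\label{rel}
f_n=\sum_{t\in T_n/T_{n+1}}tf_{n+1},\qquad f_n=\alpha(p)^{-n}g_nf_0,\quad\text{where }g_n=\smat{p^n}101.
\end{equation}

\emph{Trace compatibility.} Let $U=U^pU_p$ be a level for $f_0$, with $U_p$ the principal congruence subgroup modulo $p^r$ for some $r\ge m$. Let $D\subset E_{\A^\infty}^\times$ be the product of the scalars $1+p^r\OO$ and a compact open subgroup of $E_{\A^{p\infty}}^\times\cap U^p$ killed by $\xi'$ and $\chi$. For $n\ge r$, let $H_n/E$ be the class field of $DT_n$. The union of the $H_n$ contains $E_\infty^-$, and $u$ is defined over $H_r$.

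If a global unit $\epsilon$ lies in $DT_n$, then $\epsilon/\epsilon^c$ is a root of unity congruent to $1$ modulo $p$, hence equal to $1$. The $T_n$-component of $\epsilon$ is then trivial. It follows that $\Gal(H_{n+1}/H_n)=T_n/T_{n+1}$. By Theorem \ref{GZ}(1) and the first relation in \eqref{rel}, the points $y_n=uf_n(P)$ lie in $C(H_n)\otimes\Qb$ and are trace-compatible.

For $H\subset E_\infty^-\cap H_n$ put $z_H=\Tr_{H_n/H}y_n$. Since $e_\chi u=ue_{\xi'}$, we have
$$z(\chi)=[H_n:E]\,e_\chi y_n=\frac{[H_n:E]}{[T_m:T_n]}\,u\,e_{\xi'}f(P).$$
We remove the non-zero constant by rescaling $z$ at the end.

\emph{Denominators.} We have $g_n^{-1}DT_{n+r}g_n\subset U$, so the image of $Pg_n$ in $X_U$ is rational over $H_{n+r}$. The second relation in \eqref{rel} gives
$$p^{dr}z_H=\alpha(p)^{-n}\Tr_{H_{n+r}/H}\big(uf_0(Pg_n)\big).$$
Here $\alpha(p)$ is a unit, and $uf_0$ is a fixed linear combination of morphisms $X_U\to C$ defined over $H_r$. So the $z_H$ have coefficients in a fixed $L$ and bounded denominators.
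\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{MT2}]
The pair $(\langle x,y\rangle,\langle x,y\rangle_{\NT})$ lies in $\mathscr R$ by Proposition \ref{linform}. If its first entry is zero, then so is the second, by Lemma \ref{inj}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MT}]
Take $f$ as in Theorem \ref{GZ}(3) and $u$ as in Lemma \ref{transfer}. Then
$$x=u\,e_\xi f(P)\in B(\Eb)\otimes\Qb$$
is non-zero. Let $\phi\colon B\to B^\vee$ be a polarisation over $E$, and let a bar denote complex conjugation of the coefficients. Put
$$y=\phi\bar x=(\phi\bar u)\,e_{\xi^{-1}}\bar f(P).$$
The N\'eron--Tate form attached to $\phi$ is definite, so $\langle x,y\rangle_{\NT}\neq0$. By Theorem \ref{MT2}, $\langle x,y\rangle\neq0$.

We have $\bar f\in\pi$ because $M$ is totally real. The image of $\phi\bar u$ lies in the $\tau$-eigenspace, because the Rosati involution is complex conjugation on $K$. Apply Lemma \ref{family} to $(B,\chi_1,\xi,u,f)$ and to $(B^\vee,\chi_1^{-1},\xi^{-1},\phi\bar u,\bar f)$. We obtain families $z,z'$ over $E_\infty^-$ with $z(\chi_1)=x$ and $z'(\chi_1^{-1})=y$. They restrict to families over $E_{\wp,\infty}^-$, and $\chi_1$ is a character of $\Gamma_\wp^-$. By \eqref{spec},
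$$\chi_1(\langle z,z'\rangle_\circ)=\langle x,y\rangle\neq0\qquad\text{for }\circ=\wp\text{ and }\circ=\emptyset.$$
Thus \eqref{hbig} is non-zero in both cases. By \eqref{spec} again, every finite-order character of $\Gamma_\wp^-$ for which \eqref{hchi} vanishes lies in the zero locus of $\langle z,z'\rangle_\wp$. This is a proper closed subset of $\Spec\Lambda_\wp^-$.
\end{proof}

\end{document}
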